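\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Type II blow-up for the energy-critical\\ polyharmonic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the equation $u_t+(-\Delta)^mu=|u|^{4m/(n-2m)}u$ in $\R^n$, $m\ge2$, we show that a radial solution can blow up in finite time by concentrating one stationary bubble if and only if $2m<n<6m$. The solutions obtained blow up faster than the self-similar rate and stay bounded in the energy space.
\end{abstract}

\section{Introduction}

In low dimensions, solutions of the semilinear heat equation with the critical Sobolev exponent can blow up faster than solutions of the associated ordinary differential equation. For equations of higher order the same behavior was predicted by formal asymptotics. This paper proves that it occurs for every order, and finds the exact range of dimensions in which a single radial bubble can collapse.

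Let $m\ge2$ and $n>2m$ be integers, and put $k=(n-2m)/2$. Denote by $\HH$ the space of radial functions in $\dot H^m(\R^n)$, with the norm $\|\phi\|=\|(-\Delta)^{m/2}\phi\|_{L^2}$. The Cauchy problem
\begin{equation}\label{eq}
u_t+(-\Delta)^mu=|u|^{p-1}u,\quad p=\frac{n+2m}{n-2m},\qquad u(0)=u_0\in\HH\cap L^\infty,
\end{equation}
has a unique mild solution, locally bounded in time, on a maximal interval $[0,T)$. If $T<\infty$, the solution is unbounded, and the blow-up is of \emph{type II} when $(T-t)^{1/(p-1)}\|u(t)\|_{L^\infty}$ is unbounded as well. For a suitable $c_0>0$ the equation has the stationary solutions, or bubbles,
\[
W_\la(x)=c_0\Big(\frac{\la}{\la^2+|x|^2}\Big)^k,\qquad\la>0.
\]
We are interested in solutions for which
\begin{equation}\label{bub}
T<\infty,\qquad \la(t)\to0\quad\text{and}\quad u(t)-W_{\la(t)}\to u_*\ \text{ in }\HH\quad\text{as }t\to T,
\end{equation}
for some positive function $\la$ and some $u_*\in\HH$.

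\begin{theorem}\label{main}
{\rm(i)} Let $2m<n<6m$, $S>0$, and let $b\in C_0^\infty(\R^n)$ be radial with $b(0)<0$. For every sufficiently small $\la_0>0$ there is $\alpha>0$ such that the solution with
\begin{equation}\label{data}
u_0=b+\alpha W_{\la_0}
\end{equation}
satisfies \eqref{bub} with $T\le S$ and $\la(t)=o\big((T-t)^{1/(2m)}\big)$. Moreover,
\begin{equation}\label{II}
(T-t)^{1/(p-1)}\|u(t)\|_{L^\infty}\to\infty\quad\text{as }t\to T.
\end{equation}

{\rm(ii)} If $n\ge6m$, no solution of \eqref{eq} satisfies \eqref{bub}.
\end{theorem}

For the bilaplacian, \eqref{bub} is therefore possible exactly when $5\le n\le11$. The solutions in (i) are bounded in the scale invariant space $L^{2n/(n-2m)}$ up to the blow-up time.

Blow-up along the family $W_\la$ was proposed for $m=2$ by V.\,Galaktionov \cite{G}, who called it Type II(LN) and studied it by formal methods. To our knowledge its existence had not been proved for any $m\ge2$. Self-similar blow-up for higher order equations is investigated in \cite{BGW}, and type I solutions for odd $m$ are constructed in \cite{GNZ}. For $m=1$, type II blow-up at the critical exponent was predicted in \cite{FHV} and established in \cite{S}, \cite{PMW}, \cite{PMWZZ} and \cite{H} for $n=4$, $5$, $3$ and $6$, respectively. A fractional analogue of order less than two appears in \cite{CWZ}. When $m=1$ and $n\ge7$, type II blow-up is excluded near the bubble \cite{CMR} and for nonnegative solutions \cite{WW}.

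Theorem \ref{main} does not give the exact rate of $\la(t)$. Part (ii) concerns only the behavior \eqref{bub}. It says nothing about several bubbles, or about type II blow-up with unbounded energy norm, which occurs for $m=1$, $n=6$ \cite{H}.

The constructions just cited start from an accurate approximate solution. We argue by contradiction instead. A weighted integral identity (Lemma \ref{identity}) shows that a bubble cannot persist on a negative background while the dissipation of energy stays under control. The weight solves a backward heat equation and is built from the scaling mode of the bubble, which behaves at large distances like the fundamental solution of $(-\Delta)^m$. The same identity gives (ii). Three auxiliary ideas come from earlier work: the control of modulation errors by dissipation \cite{CMR}, the use of the sign of the background in an energy expansion \cite{J}, and shooting in the unstable direction \cite{MZ}, \cite{S}.

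\section{Estimates near a bubble: part I}

We write $A=(-\Delta)^m$, $f(u)=|u|^{p-1}u$ and $F(u)=|u|^{p+1}/(p+1)$. The scalar product of $\HH$ is $(\cdot,\cdot)$, the norm of $L^q(\R^n)$ is $\|\cdot\|_q$, and $\pr\phi\psi=\int\phi\psi\,dx$. The dilations $\phi_\la=\la^{-k}\phi(\cdot/\la)$ are isometries of $\HH$, and $W=W_1$. We fix
\[
a=k-m=\frac{n-4m}2,\qquad\theta=\max\{a,1/8\}.
\]
Then $0<\theta<k$. If $n<6m$, we also have $p>2$, $k<2m$, $\theta<m$ and $2\theta<k$.

By standard semigroup theory, $u\in C([0,T);\HH)\cap C^1((0,T);\HH)$ and $u_t\in C((0,T);L^2)$. The solution depends continuously on $u_0\in\HH\cap L^\infty$ on compact subintervals of $[0,T)$, and
\begin{equation}\label{energy}
E(u(t))+\int_0^t\|u_t\|_2^2\,ds=E(u_0),\qquad E(u)=\tfrac12\|u\|^2-\int F(u)\,dx.
\end{equation}
The Sobolev inequality, its one-dimensional version on an annulus, and scaling give
\begin{equation}\label{rad}
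\|\phi\|_{p+1}+\sup_{x\ne0}|x|^k|\phi(x)|\le C\|\phi\|,\qquad\phi\in\HH.
\end{equation}
The distribution $A|x|^{-2k}$ is a Dirac mass of weight $\gamma>0$, and $A^{-1}$ denotes convolution with $\gamma^{-1}|x|^{-2k}$. Since $2k<n-1$, averaging over spheres shows that
\begin{equation}\label{pot}
|A^{-1}\phi(x)|\le C\int\max\{|x|,|y|\}^{-2k}|\phi(y)|\,dy\quad\text{for radial }\phi.
\end{equation}
In particular, $A^{-1}|x|^{-2m-q}\le C_q|x|^{-q}$ for $0<q<2k$.

Set
\[
V^\la=pW_\la^{p-1},\qquad L^\la=A-V^\la,\qquad
\Gamma^\la=\frac{|x|^2-\la^2}{(\la^2+|x|^2)^{k+1}},\qquad Z=kc_0\Gamma^1.
\]
Differentiation of $W_\la$ and of its equation gives
\begin{equation}\label{Gamma}
\partial_\la W_\la=\la^{-1}Z_\la=kc_0\la^{k-1}\Gamma^\la,\qquad A\Gamma^\la=V^\la\Gamma^\la.
\end{equation}
We often use the bounds
\[
W_\la\le C|x|^{-k},\qquad V^\la\le C\la^{2m}(\la+|x|)^{-4m},\qquad|\Gamma^\la|\le C(\la+|x|)^{-2k}.
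\]
The functions $A\Gamma^\la=\la^{-n}(A\Gamma^1)(\cdot/\la)$ are integrable. Their integral equals $\gamma$, because $\Gamma^\la\to\Gamma^0=|x|^{-2k}$ in the sense of distributions.

Stereographic projection shows that the eigenvalues of $A\phi=\nu W^{p-1}\phi$ in the radial space $\HH$ are simple and equal to
\[
\nu_j=\prod_{i=0}^{2m-1}\frac{j+k+i}{k+i},\qquad j=0,1,\dots;
\]
see \cite{B}, \cite{BWW}. The first two, $1$ and $p$, correspond to $W$ and $Z$. Consider the compact self-adjoint operator $K=A^{-1}V^1$ in $\HH$. It follows that $I-K$ has kernel $\R Z$ and is invertible on the orthogonal complement of $Z$. The form $Q(\phi,\psi)=((I-K)\phi,\psi)$ has exactly one negative direction, and $Q(W,W)<0$.

\begin{lemma}\label{coer}
There are $\kappa>0$ and a radial Schwartz function $Y$ such that $L^1Y=-\kappa Y$, $\pr WY=1$, $\pr ZY=0$, and
\[
Q(\phi,\phi)\ge c\|\phi\|^2-C\pr\phi Y^2\quad\text{for all }\phi\in\HH\text{ with }(\phi,Z)=0.
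\]
\end{lemma}

\begin{proof}
On radial functions in $L^2$, the operator $L^1$ has essential spectrum $[0,\infty)$ and its form takes negative values. Hence it has an eigenvalue $-\kappa<0$. Iteration of $Y=(A+\kappa)^{-1}(V^1Y)$ shows that the eigenfunction is a Schwartz function.

Since $Q(\phi,Y)=-\kappa\pr\phi Y$, the hyperplane $\pr\phi Y=0$ is the $Q$-orthogonal complement of the negative vector $Y$. It contains $Z$, and $Q$ is nonnegative on it. Thus it does not contain $W$, and we can normalize $Y$. A vector of this hyperplane with $Q(\phi,\phi)=0$ is $Q$-orthogonal both to the hyperplane and to $Y$, so it is a multiple of $Z$.

If the inequality failed, there would be unit vectors $\phi_j$ orthogonal to $Z$ with $Q(\phi_j,\phi_j)+j\pr{\phi_j}Y^2\le1/j$. A weak limit $\phi$ would lie in the hyperplane, be orthogonal to $Z$, and satisfy $(K\phi,\phi)\ge1\ge\|\phi\|^2$. This contradicts the preceding paragraph.
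\end{proof}

Let $X_q$ be the space of radial functions with finite norm $\|\,|x|^q\phi\|_\infty$.

\begin{lemma}\label{fred}
If $\phi\in X_\theta$ and $\pr\phi{AZ_\la}=0$, then
$\|\phi\|_{X_\theta}\le C\|\phi-A^{-1}(V^\la\phi)\|_{X_\theta}$, where $C=C(m,n)$.
\end{lemma}

\begin{proof}
By scaling we may take $\la=1$. By \eqref{pot}, $K$ maps $X_q$ into $X_{q'}$ whenever $q,q'\in(0,2k)$ and $|q-q'|\le2m$. The image of a bounded set is also equicontinuous on every annulus. Taking $q'$ on both sides of $\theta$, we see that $K$ is compact in $X_\theta$.

If $\phi=K\phi$, iteration gives $\phi\in X_q$ for all $q\in(0,2k)$. Hence $\phi\in L^{p+1}$, $V^1\phi\in L^{(p+1)/p}$ and $\phi\in\HH$, so $\phi\in\R Z$. The functional $\pr\cdot{AZ}$ is bounded on $X_\theta$ and does not vanish at $Z$. The estimate follows from the Fredholm alternative.
\end{proof}

The curve $\{W_\la\}\subset\HH$ has a tubular neighborhood of uniform radius, by dilation invariance. Fix a radial $b\in C_0^\infty(\R^n)$. While $u(t)-b$ lies in this neighborhood, its nearest point $W_{\la(t)}$ on the curve defines a decomposition
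\begin{equation}\label{dec}
u=W_\la+h,\qquad h=b+\e,\qquad(\e,Z_\la)=0,
\end{equation}
with $\la$ continuous, and of class $C^1$ for $t>0$. The equation becomes
\begin{equation}\label{lin}
u_t=-L^\la h+N,\qquad N=f(W_\la+h)-W_\la^p-V^\la h.
\end{equation}
Taylor's formula gives
\begin{equation}\label{N}
|N|\le C\begin{cases}W_\la^{p-2}h^2+|h|^p,&p>2,\\ \min\{W_\la^{p-2}h^2,\ |h|^p\},&p\le2.\end{cases}
\end{equation}
From now on, constants may depend on $m$, $n$ and $b$ unless stated otherwise, and
\[
M(t)=1+\|u_t(t)\|_2.
\]

\begin{lemma}\label{point}
There is $\delta_0=\delta_0(m,n)>0$ such that, whenever $t>0$ and \eqref{dec} holds with $\|\e\|<\delta_0$,
\begin{equation}\label{mod}
|\la'|\le C\la|\pr{u_t}{AZ_\la}|,\qquad|(\la^m)'|\le CM,\qquad|h|\le CM|x|^{-\theta}.
\end{equation}
If $n<6m$, then also
\begin{equation}\label{N2}
|N|\le CM^2|x|^{k-2m-2\theta}.
\end{equation}
\end{lemma}

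\begin{proof}
Differentiating $(u-b-W_\la,Z_\la)=0$, we obtain
\[
(u_t,Z_\la)=\frac{\la'}\la\big(\|Z\|^2+O(\|\e\|)\big).
\]
As $\|AZ_\la\|_2=C\la^{-m}$, the first two estimates follow.

The function $\e$ is bounded, so it belongs to $X_\theta$ by \eqref{rad}. Put $\zeta=\e-A^{-1}(V^\la\e)$. Then $\|\zeta\|\le C\|\e\|$, and therefore $|\zeta|\le C|x|^{-\theta}$ for $|x|\ge1/2$. By \eqref{lin},
\[
A\zeta=-u_t-Ab+V^\la b+N.
\]
Let $\omega=\|\e\|^{\min\{1,p-1\}}$. In the unit ball $B$, \eqref{rad} and \eqref{N} give
\[
|A\zeta|\le|u_t|+\big(C+C_1\omega\|\e\|_{X_\theta}\big)|x|^{-2m-\theta},
\]
where $C_1$ denotes constants independent of $b$. We apply \eqref{pot}, using the Cauchy--Schwarz inequality for the term $|u_t|$. This yields
\[
|A^{-1}(1_BA\zeta)|\le\big(CM+C_1\omega\|\e\|_{X_\theta}\big)|x|^{-\theta}\quad\text{in }B.
\]
The difference $\zeta-A^{-1}(1_BA\zeta)$ is radial and polyharmonic in $B$. It is thus a polynomial in $|x|^2$ of degree less than $m$, and it is controlled by its values for $1/2\le|x|<1$. Consequently $\|\zeta\|_{X_\theta}\le CM+C_1\omega\|\e\|_{X_\theta}$. For small $\delta_0$, Lemma \ref{fred} gives $\|\e\|_{X_\theta}\le CM$, which completes \eqref{mod}.

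Estimate \eqref{N2} follows from \eqref{N} and \eqref{mod}, since $W_\la+|h|\le C|x|^{-k}$ and $k(p-2)=2m-k$.
\end{proof}

\section{Estimates near a bubble: part II}

We first record how the heat semigroup acts on $\Gamma^\mu$.

\begin{lemma}\label{heat}
Let $\mu,\tau>0$ and $\varrho=|x|+\mu+\tau^{1/(2m)}$. For $i=0,1$,
\[
|A^ie^{-\tau A}\Gamma^\mu|\le C\varrho^{-2k-2mi},\qquad
|A^ie^{-\tau A}\partial_\mu\Gamma^\mu|\le C\mu\,\varrho^{-2k-2-2mi}.
\]
\end{lemma}

\begin{proof}
The functions $\phi=\Gamma^\mu$ and $\phi=\mu^{-1}\partial_\mu\Gamma^\mu$ satisfy $|\nabla^j\phi|\le C_j(\mu+|x|)^{-q-j}$, with $q=2k$ and $q=2k+2$ respectively. In both cases $0<q<n$, because $m\ge2$. Put $R=\tau^{1/(2m)}$ and $d=\mu+|x|$. The kernel of $A^ie^{-\tau A}$ is $R^{-n-2mi}$ times a Schwartz function of $(x-y)/R$.

If $R\ge d$, integration of this kernel against $|y|^{-q}$ gives the bound $CR^{-q-2mi}$. If $R<d$, take a cutoff $\chi$ equal to $1$ for $|y-x|\le d/4$ and supported in $|y-x|\le d/2$. Then $|A^i(\chi\phi)|\le Cd^{-q-2mi}$, and the semigroup is bounded in $L^\infty$. The contribution of $(1-\chi)\phi$ is at most
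\[
C\int_{|y-x|\ge d/4}|x-y|^{-n-2mi}|y|^{-q}\,dy\le Cd^{-q-2mi}.\qedhere
\]
\end{proof}

By \eqref{Gamma} and Lemma \ref{heat}, the function
\[
g(\mu,\tau)=\pr{\partial_\mu W_\mu}{Ae^{-\tau A}\Gamma^\mu}=kc_0\mu^{k-1}\|e^{-\tau A/2}\Gamma^\mu\|^2
\]
satisfies
\begin{equation}\label{g}
0\le g(\mu,\tau)\le C\mu^{k-1}\big(\mu+\tau^{1/(2m)}\big)^{-2k}.
\end{equation}

For the rest of this section, assume that \eqref{dec} holds with $\|\e\|<\delta_0$ on an interval $[s_0,s_1]\subset[0,T)$. Our weight is
\[
\Phi(s)=\int_s^{s_1}Ae^{-(t-s)A}\Gamma^{\la(t)}\,dt.
\]
Freezing the scale at time $s$, we write it as
\begin{equation}\label{split}
\begin{split}
\Phi(s)&=\big(I-e^{-(s_1-s)A}\big)\Gamma^{\la(s)}+\Theta(s),\\
\Theta(s)&=\int_s^{s_1}Ae^{-(t-s)A}\big(\Gamma^{\la(t)}-\Gamma^{\la(s)}\big)\,dt.
\end{split}
\end{equation}

\begin{lemma}\label{identity}
We have
\begin{equation}\label{id}
\int_{s_0}^{s_1}\la'(s)\int_0^{s_1-s}g(\la(s),\tau)\,d\tau\,ds
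=\pr{h(s_0)}{\Phi(s_0)}+\sum_{i=1}^4\int_{s_0}^{s_1}J_i(s)\,ds,
\end{equation}
where
\begin{align*}
J_1&=\pr N\Phi,&J_2&=\pr{V^\la h}\Theta,\\
J_3&=-\pr{\partial_sW_\la}\Theta,&J_4&=-\pr{V^\la h}{e^{-(s_1-s)A}\Gamma^\la}.
\end{align*}
\end{lemma}

\begin{proof}
All spatial derivatives of $A\Gamma^\la$, and hence of $\Phi$, belong to $L^1\cap L^\infty$. By \eqref{Gamma} and \eqref{lin},
\[
\partial_s\Phi=A\Phi-V^\la\Gamma^\la,\qquad \partial_sh=-Ah+V^\la h+N-\partial_sW_\la.
\]
Therefore
\[
\frac d{ds}\pr h\Phi=\pr{V^\la h}{\Phi-\Gamma^\la}+\pr N\Phi-\pr{\partial_sW_\la}\Phi.
\]
Insert \eqref{split} into the first and third terms, integrate, and use $\Phi(s_1)=0$.
\end{proof}

Suppose that $s_1-s_0\le S\le1$, and let $\la_-$ be the minimum of $\la$ on $[s_0,s_1]$. Lemma \ref{heat} gives
\begin{equation}\label{Phi}
|\Phi|\le C(m,n)\min\big\{(|x|+\la_-)^{-2k},\ S|x|^{-n}\big\}.
\end{equation}
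We estimate the terms $J_i$ by means of the maximal function
\[
M^*(s)=\sup_{s<t\le s_1}\frac1{t-s}\int_s^tM\,d\tau.
\]
Note that $1\le M\le M^*$ and $\|M^*\|_{L^2(s_0,s_1)}\le C\|M\|_{L^2(s_0,s_1)}$.

\begin{lemma}\label{rem}
Let $n\ge4m$ and $\la\le1/2$ on $[s_0,s_1]$. If $n>6m$, assume also that $\la\le2\la_-$. Then
\begin{equation}\label{J4}
|J_4|\le CM\la^m\big(\la+(s_1-s)^{1/(2m)}\big)^{-m-\theta}
\end{equation}
and, with some $\beta=\beta(m,n)>0$,
\begin{equation}\label{J}
|J_1|+|J_2|+|J_3|\le C(M^*)^2\begin{cases}S^\beta+\la^{m-\theta},&n<6m,\\ \la_-^{m-a}\log(1/\la_-),&n\ge6m.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Write $\la=\la(s)$. Since $V^\la\le C\la^m|x|^{-3m}$, Lemmas \ref{point} and \ref{heat} give
\[
|J_4|\le CM\la^m\int|x|^{-3m-\theta}\big(|x|+\la+(s_1-s)^{1/(2m)}\big)^{-2k}dx.
\]
This proves \eqref{J4}, because $3m+\theta<n$.

If $n<6m$, then \eqref{N2} and \eqref{Phi} imply $|J_1|\le CM^2S^{(k-2\theta)/(2m)}$. If $n\ge6m$, then $p\le2$ and $\theta=a$. The region $|x|\ge1$ contributes $O(1)$ to $J_1$, since $|N|\le C|x|^{-kp}$. By \eqref{N}, the unit ball contributes at most
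\[
CM^2\int_{|x|<1}\Big(\frac{(\la+|x|)^2}\la\Big)^{a-m}\frac{dx}{|x|^{2a}(|x|+\la_-)^{2k}}
\le CM^2\la_-^{m-a}\log\frac1{\la_-}.
\]
Here we used that either $a=m$ or $\la\le2\la_-$.

The remaining terms involve the oscillation of $\la$. For real $j\in[2,m]$ and $y>0$ we have $|y^2-1|\le C|y^m-1|^{j/m}$. Hence \eqref{mod} yields
\begin{equation}\label{osc}
|\la(s+\tau)^2-\la^2|\le C\la^{2-j}\tau^{j/m}M^*(s).
\end{equation}
Take $j=m$. By Lemma \ref{heat} and the inequality $4m<n+2$,
\[
|\Theta|\le C\la^{2-m}M^*\int_0^\infty\frac{\tau\,d\tau}{(|x|+\la_-+\tau^{1/(2m)})^{n+2}}
\le C\la^{2-m}M^*(|x|+\la_-)^{4m-n-2}.
\]
It follows that
\[
|J_2|\le C(M^*)^2\la^{m+2}\int\frac{(|x|+\la_-)^{4m-n-2}}{|x|^\theta(\la+|x|)^{4m}}\,dx\le C(M^*)^2\la^{m-\theta}.
\]
Indeed, for $n\le6m$ we may replace $\la_-$ by $0$, as $\theta<4m-2$. For $n>6m$ we may replace it by $\la/2$.

To estimate $J_3$, we move $A$ to the other factor. Since $|A\Gamma^\la|\le C\la^{2m}(\la+|x|)^{-n-2m}$ and $2k+2<n$, Lemma \ref{heat} gives
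\[
|\pr{\Gamma^\la}{Ae^{-\tau A}\partial_\mu\Gamma^\mu}|
=|\pr{A\Gamma^\la}{e^{-\tau A}\partial_\mu\Gamma^\mu}|
\le C\mu\big(\la+\tau^{1/(2m)}\big)^{-2k-2}.
\]
Also $\la^{k-1}|\la'|\le C\la^aM$. Using \eqref{osc} with $j=\min\{m,a+2\}$, we find
\[
|J_3|\le C(M^*)^2\la^{a+2-j}\int_0^S\frac{\tau^{j/m}\,d\tau}{(\la+\tau^{1/(2m)})^{2k+2}}.
\]
If $n<6m$, then $a<j\le a+2$, and the right side is at most
\[
C(M^*)^2\int_0^S\tau^{(j-a)/(2m)-1}d\tau=C(M^*)^2S^{(j-a)/(2m)}.
\]
If $n\ge6m$, then $j=m$, the integral converges on $(0,\infty)$, and the right side is at most $C(M^*)^2\la^{m-a}$. This proves \eqref{J}.
\end{proof}

\section{Blow-up for solutions of the Cauchy problem}

In the next three lemmas, $2m<n<6m$ and $b(0)<0$. The number $S$ is chosen small first, and then $\la_0$ is chosen small in terms of $S$. We take the data \eqref{data} with $|\alpha-1|\le2\sqrt S$. For the decomposition \eqref{dec}, put
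\[
\tilde\e=\la^k\e(\la\,\cdot),\qquad\xi=\pr{\tilde\e}Y=\la^{-2m}\pr\e{Y_\la}.
\]
Then $\la(0)=\la_0$ and $\xi(0)=\alpha-1$. For $t\le S$, $t<T$, we call $u$ \emph{trapped} on $[0,t]$ if \eqref{dec} holds on this interval with
\begin{equation}\label{trap}
\|\e\|<\delta,\qquad\la<1,\qquad|\xi|<3\sqrt S.
\end{equation}
Here $\delta\le\delta_0$ is a small constant depending on $m$, $n$ and $b$.

\begin{lemma}\label{boot}
On an interval $[0,t]$ where $u$ is trapped,
\begin{equation}\label{small}
\|\e\|^2+\la^k+\la^m+\int_0^tM^2ds\le CS,
\end{equation}
and, at positive times,
\begin{equation}\label{xi}
|\la^{2m}\xi'-\kappa\xi|\le CS.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=u-b=W_\la+\e$, $D=\int_0^t\|u_t\|_2^2\,ds$ and
\[
P(b,v)=F(b+v)-F(b)-f(b)v-F(v).
\]
Identity \eqref{energy} can be written as
\begin{equation}\label{rel}
\begin{split}
E(v(t))+D={}&E(\alpha W)-\pr{Ab-f(b)}{u(t)-u_0}\\
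&+\int P(b,v(t))\,dx-\int P(b,v(0))\,dx.
\end{split}
\end{equation}
Here $E(\alpha W)\le E(W)$ and $\|u(t)-u_0\|_2^2\le SD$.

The function $P$ vanishes outside $\Omega=\operatorname{supp}b$, and $|P|\le C(v^2+|v|^p)$. Choose a ball $B$ about the origin on which $b\le b(0)/2$. Since $P=bv^p+O(v^{p-1})$ as $v\to+\infty$, we have $P\le Cv^2-cv^p$ at the points of $B$ where $v\ge0$. Where $v<0$, both $|v|$ and $W_\la$ are at most $|\e|$. Outside $B$ we have $W_\la\le C$. Altogether,
\[
P(b,v)\le C(v^2+|\e|^p)1_\Omega-cW_\la^p1_B,\qquad\text{and}\qquad\int_BW_\la^p\,dx\ge c\la^k.
\]
As $\la_0\to0$, $v(0)\to0$ in $L^p(\Omega)$ uniformly in $\alpha$. By Taylor's formula and Lemma \ref{coer},
\[
E(v)\ge E(W)+c\|\e\|^2-C\xi^2-C\|\e\|^3.
\]
For small $\la_0$, \eqref{rel} therefore implies
\[
c\|\e\|^2+c\la^k+D\le C\big(S+\sqrt{SD}+SD+\|\e\|^p+\|\e\|^3\big).
\]
Since $p>2$ and $\delta$, $S$ are small, $\|\e\|^2+\la^k+D\le CS$. Then $\la^m\le\la_0^m+C\int_0^tM\,ds\le CS$ by \eqref{mod}. This proves \eqref{small}.

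Let $\psi=Y$ or $\psi=AZ$. Both $\psi$ and $L^1\psi$ belong to $L^1\cap L^\infty$. We multiply \eqref{lin} by $\psi_\la$ and rescale. Since $\la^kb(\la\,\cdot)=O(\la^k)$, \eqref{N} gives
\[
\pr{u_t}{\psi_\la}=-\pr{\tilde\e}{L^1\psi}+O(\|\e\|^2+\la^k).
\]
For $\psi=AZ$, this and \eqref{mod} yield $\la^{2m-1}|\la'|\le C\sqrt S$. For $\psi=Y$, using $\e_t=u_t-\la'\la^{-1}Z_\la$ and $\pr ZY=0$, we obtain
\[
\la^{2m}\xi'=\pr{u_t}{Y_\la}+O\big(\la^{2m-1}|\la'|\,\|\e\|\big)=\kappa\xi+O(S).\qedhere
\]
\end{proof}

\begin{lemma}\label{life}
No solution is trapped on the whole interval $[0,S]$.
\end{lemma}

\begin{proof}
Suppose the contrary, and let first $n<4m$. By \eqref{small}, there is a time in $(0,S)$ at which $M\le C$. Let $\chi_r=\chi(\cdot/r)$, where $\chi\in C_0^\infty(\R^n)$ equals $1$ near the origin. At this time, \eqref{lin}, \eqref{Gamma} and \eqref{N2} give
\[
|\pr h{[A,\chi_r]\Gamma^\la}|=|\pr{N-u_t}{\chi_r\Gamma^\la}|\le C\big(r^{k-2\theta}+r^{-a}\big).
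\]
The commutator is supported in an annulus. For fixed $r$ and $S\to0$, \eqref{small} shows that the first pairing tends to
\[
\pr b{[A,\chi_r]\Gamma^0}=\pr{Ab}{\chi_r\Gamma^0}-\gamma b(0)=-\gamma b(0)+O(r^{2m}).
\]
Since $a<0$, we get a contradiction by choosing first $r$ and then $S$ small.

Now let $4m\le n<6m$. By \eqref{small} and the maximal theorem, there is $s_1\in[S/2,S]$ such that
\begin{equation}\label{good}
\int_{s_1-\tau}^{s_1}M\,ds\le C\tau\quad\text{for }0<\tau\le s_1.
\end{equation}
We apply Lemma \ref{identity} with $s_0=0$. By \eqref{g} and $k<2m$, the function
\[
G(\la,\sigma)=\int_0^\la\int_0^\sigma g(\mu,\tau)\,d\tau\,d\mu
\]
is finite, and $\partial_\sigma G\ge0$. The left side of \eqref{id} equals
\begin{equation}\label{left}
-G(\la_0,s_1)+\int_0^{s_1}(\partial_\sigma G)(\la(s),s_1-s)\,ds\ \ge\ -G(\la_0,1),
\end{equation}
and $G(\la_0,1)\to0$ as $\la_0\to0$.

On the right side, $h(0)=b+(\alpha-1)W_{\la_0}$. Since $W_{\la_0}\le C|x|^{-k}$ and $3k<n$, \eqref{Phi} and dominated convergence show that $\pr{W_{\la_0}}{\Phi(0)}\to0$ as $\la_0\to0$, uniformly in $\alpha$ and $s_1$. As $S\to0$, the functions $A\Gamma^{\la(t)}$ concentrate at the origin by \eqref{small}. Hence
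\[
\pr b{\Phi(0)}=\int_0^{s_1}\pr{e^{-tA}b}{A\Gamma^{\la(t)}}\,dt=\gamma b(0)s_1+o(S).
\]
The integrals of $J_1$, $J_2$, $J_3$ are $o(S)$ by \eqref{J} and \eqref{small}. By \eqref{J4}, \eqref{small}, \eqref{good} and a dyadic decomposition,
\[
\int_0^{s_1}|J_4|\,ds\le CS\int_0^{s_1}\frac{M(s)\,ds}{(s_1-s)^{(m+\theta)/(2m)}}\le CS^{1+(m-\theta)/(2m)}=o(S).
\]
All the terms $o(S)$ are uniform in $\alpha$ and in sufficiently small $\la_0$. So for small $S$, and then small $\la_0$, the right side of \eqref{id} is at most $\gamma b(0)S/4<0$. This contradicts \eqref{left} when $\la_0$ is small.
\end{proof}

\begin{lemma}\label{end}
Suppose that $T\le S$ and that $u$ is trapped on $[0,t]$ for all $t<T$. Then \eqref{bub} and \eqref{II} hold, and $\la(t)^{2m}=o(T-t)$.
\end{lemma}

\begin{proof}
By \eqref{mod} and \eqref{small}, $\la(t)$ has a limit at $T$. Suppose that it is positive, and let $U$ be the supremum of $|u|$ on $\R^n\times[0,t]$. By \eqref{rad} and \eqref{small},
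\[
|f(u)|\le C'+C\min\{U,\sqrt S|x|^{-k}\}^p\quad\text{on }[0,t],
\]
where $C'$ may depend on the solution but not on $t$. The absolute value of the kernel of $e^{-\tau A}$, integrated over $\tau>0$, is $C|x|^{-2k}$. Duhamel's formula and \eqref{pot} give
\[
U\le C'+C\int\min\{U,\sqrt S|y|^{-k}\}^p|y|^{-2k}dy\le C'+CS^{(p-1)/2}U.
\]
For small $S$ the solution would be bounded on $[0,T)$, which is impossible. Thus $\la(t)\to0$, and
\[
\la(t)^m\le C\int_t^TM\,ds=o\big(\sqrt{T-t}\big).
\]
Since $\|\e\|_{p+1}$ is small, $\|u(t)\|_\infty\ge c\la(t)^{-k}$. As $k/(2m)=1/(p-1)$, we obtain \eqref{II}.

It remains to prove convergence. By \eqref{small}, $u(t)-u_0$ converges in $L^2$. Hence $u(t)$ has a weak limit $u_*$ in $\HH$, and $\|u(t)-u_*\|_2^2\le C(T-t)$. The function $\eta=u-u_*-W_\la$ tends weakly to zero, and $\|\eta\|\le C\sqrt S$.

We claim that $\tilde\e(t)$ also tends weakly to zero. Let $t_j\to T$ and $\tilde\e(t_j)\rightharpoonup\phi$. Set $\la_j=\la(t_j)$ and
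\[
u_j(x,s)=\la_j^ku(\la_jx,t_j+\la_j^{2m}s),\qquad-1\le s\le0.
\]
These solutions are bounded in $\HH$, and $\int_{-1}^0\|\partial_su_j\|_2^2\,ds\to0$. Therefore $u_j(s)\rightharpoonup W+\phi$ for every $s$, and $A(W+\phi)=f(W+\phi)$. By \eqref{N} and the Sobolev inequality, $\|(I-K)\phi\|\le C\|\phi\|^2$. Since $\phi$ is small and orthogonal to $Z$, it vanishes.

Thus both $\eta$ and $\la^k\eta(\la\,\cdot)$ tend weakly to zero. Weak orthogonality and two applications of the Brezis--Lieb lemma \cite{BL} give
\begin{align*}
\|u\|^2&=\|u_*\|^2+\|W\|^2+\|\eta\|^2+o(1),\\
\|u\|_{p+1}^{p+1}&=\|u_*\|_{p+1}^{p+1}+\|W\|_{p+1}^{p+1}+\|\eta\|_{p+1}^{p+1}+o(1).
\end{align*}
By \eqref{energy}, $E(\eta(t))$ has a limit. Using also $f(u)\rightharpoonup f(u_*)$ in $L^{(p+1)/p}$ and $\|W\|^2=\|W\|_{p+1}^{p+1}$, we get
\[
\pr{u_t}{u-u_*}=-\|\eta\|^2+\|\eta\|_{p+1}^{p+1}+o(1).
\]
There is a sequence of times tending to $T$ along which $(T-t)\|u_t\|_2^2\to0$. The left side tends to zero along this sequence, and so does $\|\eta\|$, since $\eta$ is small. The limit of $E(\eta(t))$ is therefore zero. As $E(\eta)\ge\|\eta\|^2/4$, we conclude that $\eta(t)\to0$ in $\HH$.
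\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) It suffices to consider small $S$. Let $\Sigma_\pm$ be the set of $\alpha\in[1-2\sqrt S,1+2\sqrt S]$ for which $u$ is trapped on some interval $[0,t]$ and $\pm\xi(t)>\sqrt S$. Both sets are relatively open, by continuous dependence. Each contains an endpoint, as we see by taking $t=0$. They are disjoint, because by \eqref{xi} the function $|\xi|$ increases while $u$ is trapped and $|\xi|\ge\sqrt S$.

Hence some $\alpha$ belongs to neither set. For this $\alpha$ we have $|\xi|\le\sqrt S$ while $u$ is trapped, and \eqref{small} improves the other two inequalities in \eqref{trap}. By continuity, $u$ is trapped on $[0,t]$ whenever $t\le S$ and $t<T$. Lemma \ref{life} forces $T\le S$, and Lemma \ref{end} gives the remaining assertions.

(ii) Let $n\ge6m$, so that $\theta=a\ge m$, and suppose that \eqref{bub} holds. Fix a small $\delta=\delta(m,n)\le\delta_0$ and a radial $b\in C_0^\infty(\R^n)$ with $\|u_*-b\|<\delta/2$. On some interval $[t_0,T)$ we have \eqref{dec} with $\|\e\|<\delta$. Its scale $\la(t)$ is comparable to the one in \eqref{bub}, so it tends to zero. By \eqref{energy}, $M\in L^2(t_0,T)$.

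Put $\mu_i=2^{-i}$ if $n>6m$, and $\mu_i=2^{-2^i}$ if $n=6m$. For large $i$, let $s_1$ be the first time after $t_0$ at which $\la=\mu_{i+1}$. Let $s_0$ be the last earlier time at which $\la=\mu_i$. The intervals $I_i=(s_0,s_1)$ are disjoint and tend to $T$. Lemma \ref{rem} applies on each of them with $\la_-=\mu_{i+1}$. Set
\[
\Lambda=\int_{\mu_{i+1}}^{\mu_i}\mu^{m-a-1}d\mu.
\]
This is a constant multiple of $\la_-^{m-a}$ if $n>6m$, and of $\log(1/\la_-)$ if $n=6m$. In both cases $\Lambda\to\infty$ as $i\to\infty$.

By the definition of $g$ and \eqref{g},
\[
\int_0^\infty g(\mu,\tau)\,d\tau=kc_0\mu^{k-1}\|\Gamma^\mu\|_2^2=c_1\mu^{m-a-1},
\]
\[
|\la'(s)|\int_{s_1-s}^\infty g(\la(s),\tau)\,d\tau\le CM\big(\la_-+(s_1-s)^{1/(2m)}\big)^{-a},
\]
where $c_1=c_1(m,n)>0$. The last expression also bounds $|J_4|$, by \eqref{J4}. Its integral over $I_i$ is at most $C\Lambda\|M\|_{L^2(I_i)}=o(\Lambda)$. Thus the left side of \eqref{id} is $-c_1\Lambda+o(\Lambda)$. Furthermore, \eqref{rad} and \eqref{Phi} give
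\[
|\pr{h(s_0)}{\Phi(s_0)}|\le C+C_1\delta\Lambda,
\]
with $C_1$ independent of $b$. We choose $\delta$ so that $C_1\delta\le c_1/2$. For large $i$, \eqref{id} and \eqref{J} then imply
\[
\Lambda\le C\la_-^{m-a}\log(1/\la_-)\int_{I_i}M^2ds.
\]
Hence $\int_{I_i}M^2ds\ge c$ if $n=6m$, and $\int_{I_i}M^2ds\ge c/i$ if $n>6m$. Summation over $i$ contradicts $M\in L^2(t_0,T)$.
\end{proof}

\end{document}
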